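\documentclass[aps,prx,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Optimal Ansatz-Free Learning of Lindbladian Dynamics with Product Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generator of a noisy quantum device is most easily probed by preparing a product state, waiting, and reading out each qubit. Existing protocols that learn a possibly nonlocal Lindbladian in this way require sparsity, while the known optimal protocol for arbitrary Lindbladians uses globally entangled probes. We determine the cost of giving up this entanglement. For a Lindbladian of strength $\Lambda$, we learn every coefficient to accuracy $\eps$ from $\tO(\Lambda^4/\eps^4)$ experiments with product Pauli preparations and measurements, without any structural assumption. We prove a matching lower bound for all adaptive protocols with separable inputs and measurements, even if only the Hamiltonian part is requested. Product probes therefore need quadratically more experiments than entangled ones. For $M$-sparse Lindbladians with coefficients between $2\eps$ and $1$, we reduce the query complexity from $\tO(M^5/\eps^4)$ to $\tO(M^4/\eps^2)$ and prove that $\Omega(M^3/\eps^2)$ queries are necessary.
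\end{abstract}

\maketitle

\section{Introduction}

Calibration, error mitigation and the design of error-correcting codes all rely on a microscopic model of the hardware. For Markovian noise, this model is a Lindbladian~\cite{GKS,Lindblad}. The relevant error mechanisms are often unknown, and the gates available for probing them are the very objects under test. One would therefore like to learn the generator \emph{ansatz-free}, with no prior list of terms, and \emph{in situ}, with no control during the evolution. Ideally the experiment would use no entangling gate at all.

For closed systems, this last restriction is essentially free. A Hamiltonian of norm $\Lambda$ can be learned to accuracy $\eps$ with product Pauli probes in total evolution time $\tO(\Lambda/\eps^2)$, which is optimal among control-free protocols~\cite{ZGham}. Product probes are also efficient for open systems with local interactions~\cite{Franca,Arad,Mobus,LTW}.

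Nonlocal open systems are less well understood. Ivashkov \emph{et al.}~\cite{Ivashkov} introduced the ansatz-free in situ problem and solved it for $M$-sparse Lindbladians with $\tO(M^5/\eps^4)$ product Pauli experiments, assuming that nonzero coefficients lie between $2\eps$ and $1$. Zhou and Gong~\cite{ZG} removed the lower bound on the coefficients. Their protocol takes $\tO(\Gamma^2M_0^2/\eps^4)$ experiments and total time $\tO(\Gamma M_0^2/\eps^2)$, where $\Gamma$ bounds the strength and $M_0\ge M$ is a sparsity budget. They asked whether the dependence on sparsity can be removed, as it can for closed systems. Chen and Yu~\cite{CY} learned arbitrary Lindbladians of strength $\Lambda$ with the optimal $\tO(\Lambda^2/\eps^2)$ experiments, but their protocol prepares random stabilizer states and measures in random global Clifford bases. Other approaches use Bell sampling~\cite{Sinha} or error correction during the evolution~\cite{Romanov}. The lower bounds of Refs.~\cite{Arad,LTW,CY} allow arbitrary probes, so they cannot say whether entanglement is needed. This leaves the question that we address: how many experiments does it take to learn an arbitrary Lindbladian with product probes?

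Our main result is that the answer is $\tT(\Lambda^4/\eps^4)$. To state it precisely, expand the $n$-qubit generator in Pauli strings $P_u$, with $P_0=I$:
\begin{equation}\label{eq:L}
\cL(\rho)=-i\sum_{u\ne0}h_u[P_u,\rho]+\sum_{u,v\ne0}a_{uv}\Big(P_u\rho P_v-\tfrac12\{P_vP_u,\rho\}\Big).
\end{equation}
Here the $h_u$ are real and the Kossakowski matrix $a$ is positive semidefinite. We give an algorithm that estimates all of these coefficients, however many are nonzero, and we prove that no protocol without entanglement between the qubits does better by more than logarithmic factors. In particular, the entangling operations of Ref.~\cite{CY} are necessary, and the question of Ref.~\cite{ZG} has a negative answer in the access model of that work.

\section{Overview of Results}

A \emph{product Pauli experiment} prepares each qubit in a Pauli eigenstate, applies $e^{t\cL}$ once, and measures each qubit in a Pauli basis. We count the number of experiments $N$ and the total evolution time $t_{\rm tot}$. The only prior information is a bound
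\begin{equation}
\Lambda\ge\|\cL\|_{1\to1}
\end{equation}
on the induced trace norm, which is the strength parameter of Ref.~\cite{CY}. If $\cL$ has at most $M$ nonzero coefficients, each of modulus at most $1$, one can take $\Lambda=2M$.

\begin{problem}[Ansatz-free Lindbladian learning]\label{prob}
Given $0<\eps\le\Lambda$ and access to $e^{t\cL}$, output estimates of the $h_u$ and $a_{uv}$ that are all within $\eps$ of the true values, with high probability. A coefficient that is not listed in the output is estimated as zero.
\end{problem}

\noindent\textbf{Arbitrary Lindbladians.}
Our algorithm has a structure-learning stage (Sec.~\ref{sec:structure}) and a coefficient-learning stage (Sec.~\ref{sec:coeff}). The formal statement is Theorem~\ref{thm:general}.

\begin{result}[Learning without structural assumptions]\label{res:general}
Problem~\ref{prob} can be solved with product Pauli experiments using
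\begin{equation}
N=\tO(\Lambda^4/\eps^4),\qquad t_{\rm tot}=\tO(\Lambda^3/\eps^4).
\end{equation}
Both bounds are independent of $n$. Every evolution time is $\tT(1/\Lambda)$, and the classical cost is polynomial.
\end{result}

In the setting of Ref.~\cite{ZG} one may take $\Lambda=\min\{\Gamma,2M_0\}$. Up to logarithms, Result~\ref{res:general} then never uses more experiments than that protocol, and it saves a factor $\Gamma^2M_0^2/\Lambda^4$. This factor is unbounded for generators with many weak terms.

\medskip\noindent\textbf{Sparse Lindbladians.}
When the nonzero dissipation rates are bounded from below, as in Ref.~\cite{Ivashkov}, the dependence on $\eps$ improves to the standard quantum limit (Theorem~\ref{thm:sparse}).

\begin{result}[Learning sparse dissipators]\label{res:sparse}
Suppose that at most $M_D$ of the rates $a_{uu}$ are nonzero, and that each of these is at least $\eps$. The Hamiltonian is arbitrary. Then Problem~\ref{prob} can be solved with product Pauli experiments using
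\begin{equation}
N=\tO\big((1+M_D^2)\Lambda^2/\eps^2\big),\qquad t_{\rm tot}=\tO\big((1+M_D^2)\Lambda/\eps^2\big).
\end{equation}
In the setting of Ref.~\cite{Ivashkov} this gives $N=\tO(M^4/\eps^2)$.
\end{result}

The budget of Ref.~\cite{ZG} satisfies $M_0\ge M_D^2$. Under the stated promise, Result~\ref{res:sparse} therefore saves a factor of at least $M_0/\eps^2$ in experiments and $M_0$ in total time. Without the promise, the total time of Ref.~\cite{ZG} can still be smaller than that of Result~\ref{res:general} for sparse generators and small $\eps$, at the price of evolution times proportional to $\eps^2$.

\medskip\noindent\textbf{Optimality.}
Our lower bound applies to \emph{separable protocols}. These may adaptively choose any evolution times, any separable input states and any separable measurements. Each qubit may even be entangled with a private ancilla, so qubit-by-qubit Bell sampling is included. The formal statement is Theorem~\ref{thm:lower}.

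\begin{result}[Optimality of the query complexity]\label{res:lower}
On sufficiently many qubits, every separable protocol for $M$-sparse Lindbladians of strength $\Lambda$ needs
\begin{equation}
N=\Omega\Big(\min\Big\{M,\frac{\Lambda^2}{\eps^2}\Big\}\frac{\Lambda^2}{\eps^2}\Big),\qquad
t_{\rm tot}=\Omega\Big(\min\Big\{M,\frac{\Lambda^2}{\eps^2}\Big\}\frac{\Lambda}{\eps^2}\Big).
\end{equation}
This holds even if only the Hamiltonian or only the dissipator is requested. In the setting of Ref.~\cite{Ivashkov}, $N=\Omega(M^3/\eps^2)$. For arbitrary Lindbladians and any fixed $\nu>0$, already $n=\mathcal O(\log(\Lambda/\eps))$ qubits force $N=\Omega((\Lambda/\eps)^{4-\nu})$.
\end{result}

Result~\ref{res:general} is thus optimal in both resources up to logarithmic factors. The last statement shows that allowing a factor $\mathrm{poly}(n)$ would not lower its exponent.

\section{Structure learning}\label{sec:structure}

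Write $e^{t\cL}(\rho)=\sum_{u,v}\chi_{uv}(t)P_u\rho P_v$, and let $c_{uv}=\chi_{uv}'(0)$. These derivatives contain the whole generator:
\begin{equation}\label{eq:c}
a_{uv}=c_{uv},\qquad h_u=-\operatorname{Im}c_{u0}\qquad(u,v\ne0).
\end{equation}
Chebyshev interpolation approximates $c_{uv}$ by a weighted sum $\sum_jw_j\chi_{uv}(t_j)$ with total weight $W=\sum_j|w_j|=\tO(\Lambda)$. Following Refs.~\cite{CY,ZG}, we choose the evolution time $t_j$ with probability $|w_j|/W$. Let $\mu$ be the distribution of Pauli error rates of the resulting average channel. Positivity of the $\chi$-matrix gives
\begin{equation}\label{eq:product}
|c_{uv}|\ge\eps\quad\Longrightarrow\quad\mu(u)\mu(v)\ge\alpha:=\frac{\eps^2}{4W^2}.
\end{equation}

Chen and Yu~\cite{CY} use positivity to conclude that $\mu(u)$ and $\mu(v)$ are each at least $\alpha$. This leaves up to $\alpha^{-2}$ candidate pairs, which their entangled probes estimate in parallel. Product probes cannot do so, and the number of pairs matters. Our new step is to keep the product in Eq.~\eqref{eq:product}. A label $u$ has at most $\mu(u)/\alpha$ partners $v$, so there are only $1/\alpha$ pairs in total. We find them by estimating $\mu$ to accuracy $\alpha/4$, which takes $\tO(\alpha^{-2})=\tO(\Lambda^4/\eps^4)$ experiments.

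\section{Coefficient learning}\label{sec:coeff}

We say that the pair $(u,v)$ lies in the \emph{sector} $s$ if $P_uP_v\propto P_s$. Prepare an eigenstate of a uniformly random Pauli string $P_q$, and measure the string proportional to $P_qP_s$. Only sector $s$ contributes to the response, and its entries come with phases that are orthogonal as functions of $q$. All of its entries can therefore be estimated from $\tO(\Lambda^2/\eps^2)$ experiments. This estimator is due to Zhou and Gong~\cite{ZG}; see Refs.~\cite{BPP,LTW} for related identities. Applying it to the $\mathcal O(1/\alpha)$ sectors selected by structure learning gives Result~\ref{res:general}. The two stages have the same cost up to logarithms.

For Result~\ref{res:sparse}, one run in sector $0$ identifies the support of the dissipator exactly. The dissipator occupies at most $M_D^2$ sectors, and we treat each of them as above. Every other sector contains only a Hamiltonian term, and these terms can all be estimated from one common data set.

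\section{Optimality of the query complexity}

It may seem wasteful to collect separate data for each sector. We show that, in the worst case, separable protocols cannot avoid it.

Take one flag qubit and a register of $m$ qubits. We construct a purely dissipative Lindbladian $\cL_0$ and $m$ alternatives $\cL_1,\dots,\cL_m$. The $j$th alternative adds a perturbation of size $\theta=12\eps$ whose action on the register is
\begin{equation}\label{eq:needle}
\rho\longmapsto\Big(\prod_{i\ne j}Z_i\Big)\big(\rho-Z_j\rho Z_j\big).
\end{equation}
The first term changes a Hamiltonian coefficient. The second is a dissipative cross term that cancels the first unless the experiment can tell whether $Z_j$ was applied. Cancellations of this kind obstruct local reconstruction~\cite{Montana,Ivashkov} and appear in the lower bounds of Refs.~\cite{LTW,CY}. What is new here is that the $m$ perturbations require mutually exclusive experiments.

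To see perturbation $j$, a product probe must distinguish $I$ from $Z$ on qubit $j$, and it must make $I$ and $Z$ interfere on every other qubit. If $z_i$ measures the distinguishability on qubit $i$, the interference visibility is $\sqrt{1-z_i^2}$, as in wave--particle duality~\cite{Englert}. The squared signals then obey
\begin{equation}
\sum_{j=1}^m z_j^2\prod_{i\ne j}(1-z_i^2)\le1,
\end{equation}
because the left side is the probability of exactly one success in $m$ independent trials. An experiment therefore has to divide its sensitivity among the $m$ alternatives. A background of Pauli jumps turns this into a bound of $\mathcal O(\eps^2/\Lambda^2)$ on the total information per experiment, so $\Omega(m\Lambda^2/\eps^2)$ experiments are needed.

The size of $m$ is limited only by complete positivity. Each term in Eq.~\eqref{eq:needle} pairs a jump operator shared by all alternatives, whose rate can be of order $\Lambda$, with one specific to $j$, whose rate is of order $\Lambda/m$. This permits $\theta$ of order $\Lambda/\sqrt m$, and hence $m$ of order $\Lambda^2/\eps^2$. It is the same count as in Sec.~\ref{sec:structure}, which explains why the bounds meet. Finally, the flag makes the output state exactly linear in $\theta$, so long evolutions and higher orders reveal nothing further.

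\section{Conclusion and Outlook}

We have shown that learning an arbitrary Lindbladian in situ with product probes takes $\tT(\Lambda^4/\eps^4)$ experiments, the square of the cost with entangled probes. The gap is caused by dissipation. It is absent for closed systems, yet it appears for the Hamiltonian coefficients as soon as unknown noise is present.

The sparse case is not completely settled. In the setting of Ref.~\cite{Ivashkov}, our bounds are $\Omega(M^3/\eps^2)$ and $\tO(M^4/\eps^2)$. The lower bound is attained when a list of $\mathcal O(M)$ candidate coefficients is supplied (Remark~\ref{rem:list}), so the remaining factor $M$ concerns only the search for the off-diagonal entries. We have also assumed ideal state preparation and measurement. It would be useful to know how much entanglement, or how much interleaved single-qubit control, is needed to close the gap to $\Lambda^2/\eps^2$.

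\appendix

\section{Notation}

Pauli strings are labeled by $u=(x|z)\in\mathbb F_2^{2n}$, where $x$ is the $X$-part and $z$ is the $Z$-part. Each $P_u$ is Hermitian, $P_uP_v\propto P_{u+v}$, and $P_uP_v=(-1)^{[u,v]}P_vP_u$ for the symplectic form $[\cdot,\cdot]$. Every superoperator has a unique expansion $\Phi(\rho)=\sum_{u,v}\chi_{uv}(\Phi)P_u\rho P_v$. For a channel, $\chi(\Phi)$ is positive semidefinite with unit trace.

We write $\chi_{uv}(t)=\chi_{uv}(e^{t\cL})$ and $c_{uv}=\chi_{uv}(\cL)$. The operator $\sum_{u,v}a_{uv}P_vP_u$ is Hermitian, so the anticommutator in Eq.~\eqref{eq:L} contributes only to the real part of $c_{u0}$. This proves Eq.~\eqref{eq:c}. The triangle inequality gives
\begin{equation}\label{eq:norm}
\|\cL\|_{1\to1}\le2\sum_u|h_u|+2\sum_{u,v}|a_{uv}|.
\end{equation}
Define the Pauli responses $R_{p,q}(t)=2^{-n}\tr[P_p\,e^{t\cL}(P_q)]$. H\"older's inequality and the contractivity of channels in trace norm give
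\begin{equation}\label{eq:deriv}
|R_{p,q}^{(\ell)}(t)|\le2^{-n}\|\cL^\ell e^{t\cL}(P_q)\|_1\le\Lambda^\ell\qquad(t\ge0,\ \ell\ge0).
\end{equation}
We use Hoeffding's inequality in the following form. The mean of $N$ independent copies of a complex random variable of modulus at most $b$ deviates from its expectation by more than $\zeta$ with probability at most $4\exp(-N\zeta^2/4b^2)$. The symbols $\tO$ and $\tT$ hide polylogarithmic factors in $\Lambda/\eps$, $\Lambda/\eta$, list sizes and $1/\delta$, where $\delta<1/2$ is the failure probability.

\section{Chebyshev interpolation}

Derivative estimation by polynomial interpolation is standard~\cite{Franca,Gu,Ivashkov,CY}. We need the following version.

\begin{lemma}[Derivative rule]\label{lem:rule}
Let $0<\beta\le\Lambda$. There are an integer $r=\mathcal O(\log(2\Lambda/\beta))$, times $t_0,\dots,t_r\in[\frac1{4\Lambda(r+1)^2},\frac1\Lambda]$ and real weights $w_j$ such that $W:=\sum_j|w_j|$ satisfies $\Lambda\le W\le4r^3\Lambda$, and
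\begin{equation}
\Big|f'(0)-\sum_jw_jf(t_j)\Big|\le\beta
\end{equation}
for every smooth complex function with $|f^{(\ell)}|\le\Lambda^\ell$ on $[0,1/\Lambda]$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}
Take the Gauss--Chebyshev nodes $t_j=\frac1{2\Lambda}\big(1+\cos\frac{(2j+1)\pi}{2r+2}\big)$. The smallest is $\Lambda^{-1}\sin^2\frac\pi{4r+4}\ge\frac1{4\Lambda(r+1)^2}$. Define the weights by $\sum_jw_jy_j=p'(0)$, where $p$ is the polynomial of degree at most $r$ with $p(t_j)=y_j$.

If all $|y_j|\le1$, discrete orthogonality shows that the coefficients of $p$ in the Chebyshev basis $T_\ell(2\Lambda t-1)$ have modulus at most $2$. Since $|T_\ell'(-1)|=\ell^2$, we get $|p'(0)|\le4\Lambda\sum_{\ell\le r}\ell^2\le4r^3\Lambda$. Choosing $y_j=\sgn w_j$ bounds $W$ from above. Choosing $y_j=t_j$ gives $1=\sum_jw_jt_j\le W/\Lambda$.

The rule is exact on the degree-$r$ Taylor polynomial of $f$ at $0$. The remainder has zero derivative at $0$ and modulus at most $1/(r+1)!$ on $[0,1/\Lambda]$. The error is thus at most $4r^3\Lambda/(r+1)!$. Let $r\ge1$ be the least integer for which this is at most $\beta$.
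\end{proof}

In all our algorithms, each experiment independently draws $j$ with probability $|w_j|/W$ and evolves for time $t_j$. We define
\begin{equation}
\overline{\mathcal E}=\sum_j\frac{|w_j|}W\,e^{t_j\cL},\qquad\mu(u)=\chi_{uu}(\overline{\mathcal E}).
\end{equation}
Since $\overline{\mathcal E}$ is a channel, $\mu$ is a probability distribution.

\section{Estimating entries of the $\chi$-matrix}

The two estimators in this appendix follow Ref.~\cite{ZG}. We include proofs for completeness.

A \emph{sector-$s$ experiment} draws $q\in\mathbb F_2^{2n}$ uniformly. It prepares each qubit in a random eigenstate of the corresponding factor of $P_q$, using $Z$ where that factor is $I$. After the evolution it measures the factors of $P_{q+s}$. Let $Y=\pm1$ be the product of the prepared eigenvalues on the support of $P_q$ and the outcomes on the support of $P_{q+s}$. The input state, weighted by the product of these eigenvalues, averages to $2^{-n}P_q$. Hence
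\begin{equation}\label{eq:Y}
\E[Y\mid j,q]=R_{q+s,q}(t_j).
\end{equation}

\begin{lemma}[Sector estimator]\label{lem:sector}
For all $u,v$, we have $|c_{uv}-\sum_jw_j\chi_{uv}(t_j)|\le\beta$. Moreover, given $K$ pairs $(u,v)$ with $u+v=s$, each of the following succeeds with probability at least $1-\delta$.
\begin{enumerate}
\item $\mathcal O(\zeta^{-2}\log(K/\delta))$ sector-$s$ experiments estimate all the $\chi_{uv}(\overline{\mathcal E})$ within $\zeta$.
\item $\mathcal O(W^2\zeta^{-2}\log(K/\delta))$ sector-$s$ experiments estimate all the $c_{uv}$ within $\beta+\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u+v=s$, let $\omega_{uv}(q)=2^{-n}\tr[P_{q+s}P_uP_qP_v]$. Pauli orthogonality gives $R_{q+s,q}(t)=\sum_{u+v=s}\omega_{uv}(q)\chi_{uv}(t)$. Moving $P_u$ past $P_q$ shows that $\omega_{uv}(q)$ is the product of $(-1)^{[u,q]}$, a phase depending only on $(u,v)$, and a phase depending only on $(s,q)$. The characters $(-1)^{[u,q]}$ are orthonormal, so
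\begin{equation}\label{eq:invert}
\chi_{uv}(t)=\E_q\big[\overline{\omega_{uv}(q)}\,R_{q+s,q}(t)\big].
\end{equation}
By Eq.~\eqref{eq:deriv}, Lemma~\ref{lem:rule} applies to $\chi_{uv}$, which proves the first claim. By Eqs.~\eqref{eq:Y} and \eqref{eq:invert}, the variable $\overline{\omega_{uv}(q)}\,Y$ has mean $\chi_{uv}(\overline{\mathcal E})$ and modulus $1$. The variable $W\sgn(w_j)\overline{\omega_{uv}(q)}\,Y$ has mean $\sum_jw_j\chi_{uv}(t_j)$ and modulus $W$. Hoeffding's inequality and a union bound finish the proof.
\end{proof}

\begin{lemma}[Sectors without dissipation]\label{lem:ham}
Suppose we are given $K$ labels $s\ne0$, for each of which $a_{uv}=0$ whenever $u+v=s$. Then $\mathcal O(W^2\zeta^{-2}\log(K/\delta))$ product Pauli experiments estimate all the corresponding $h_s$ within $\beta+\zeta$, with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
For each qubit, independently choose a uniformly random cyclic shift $(A_i,B_i,C_i)$ of $(X,Y,Z)$. Prepare a random eigenstate of $A_i$, evolve, and measure $B_i$. For a label $s$, let $P_q$ have the factor $A_i$ where $P_s$ has $A_i$ or $C_i$, and $I$ elsewhere. All factors of $P_{q+s}$ then lie in $\{I,B_i\}$. One experiment therefore provides, for every $s$, a variable $Y_s=\pm1$ with conditional mean $R_{q+s,q}(t_j)$.

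The strings $P_q$ and $P_s$ anticommute exactly when $P_s$ has the factor $C_i$ on an odd number of qubits. If $P_s$ has weight $d\ge1$, this has probability $\pi_s=(1-3^{-d})/2\ge1/3$. In that case let $\varsigma=-i\,2^{-n}\tr[P_{q+s}P_sP_q]=\pm1$, and otherwise let $\varsigma=0$. By assumption only the Hamiltonian term contributes in sector $s$, so $R'_{q+s,q}(0)=2\varsigma h_s$. The variable $W\sgn(w_j)\varsigma Y_s/(2\pi_s)$ thus has mean within $\beta/2$ of $h_s$ and modulus at most $3W/2$. Apply Hoeffding's inequality and a union bound.
\end{proof}

\section{Structure learning}

In this appendix, fix a threshold $0<\eps\le\Lambda$, and use Lemma~\ref{lem:rule} with $\beta=\eps/8$. Let $\alpha=\eps^2/4W^2\le1/4$.

\begin{lemma}[Heavy pairs]\label{lem:pairs}
If $|c_{uv}|\ge\eps$, then $\mu(u)\mu(v)\ge\alpha$. For every $\alpha'>0$, at most $1/\alpha'$ ordered pairs satisfy $\mu(u)\mu(v)\ge\alpha'$.
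\end{lemma}

\begin{proof}
Lemma~\ref{lem:sector}, the positivity of $\chi(t_j)$ and the Cauchy--Schwarz inequality give
\[
\frac\eps2\le\sum_j|w_j|\,|\chi_{uv}(t_j)|\le\sum_j|w_j|\sqrt{\chi_{uu}(t_j)\chi_{vv}(t_j)}\le W\sqrt{\mu(u)\mu(v)}.
\]
For the second claim, the products $\mu(u)\mu(v)$ sum to $1$ over all ordered pairs.
\end{proof}

The next lemma is the displacement sampling of Refs.~\cite{CY,ZG}.

\begin{lemma}[Candidate labels]\label{lem:list}
Let $N_1=\lceil\alpha^{-1}\ln(2/\alpha\delta)\rceil$. With $2N_1$ product Pauli experiments one can construct a list $\mathcal U$ of at most $N_1^2$ labels that, with probability at least $1-\delta$, contains every $u$ with $\mu(u)\ge\alpha$.
\end{lemma}

\begin{proof}
Prepare a uniformly random computational basis state $\ket b$, apply $\overline{\mathcal E}$, and measure in the same basis. The outcome is $b+x$ with probability
\[
\sum_{u,v}\chi_{uv}(\overline{\mathcal E})\,2^{-n}\sum_b\bra b P_v\ket{b+x}\bra{b+x}P_u\ket b .
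\]
The inner average vanishes unless both $u$ and $v$ have $X$-part $x$, in which case it equals $2^{-n}\tr[P_vP_u]=\delta_{uv}$. So $x$ is distributed as the $X$-part of a label drawn from $\mu$. The same experiment in the $X$ basis samples the $Z$-part. Run each $N_1$ times, and let $\mathcal U$ consist of all combinations of an observed $X$-part with an observed $Z$-part. At most $1/\alpha$ labels have $\mu(u)\ge\alpha$, and each is missed with probability at most $2e^{-\alpha N_1}\le\alpha\delta$.
\end{proof}

\begin{algo}[Structure learning]\label{alg:structure}\leavevmode
\begin{enumerate}
\item Construct $\mathcal U$ by Lemma~\ref{lem:list}, with failure probability $\delta/2$.
\item Use Lemma~\ref{lem:sector}(1) in sector $0$ to obtain estimates $\widehat\mu(u)$ within $\alpha/4$ of $\mu(u)$ for all $u\in\mathcal U$, with failure probability $\delta/2$. Discard the labels with $\widehat\mu(u)<3\alpha/4$.
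\item Let $\mathcal P$ be the set of ordered pairs of remaining labels with $\widehat\mu(u)\widehat\mu(v)\ge\alpha/2$. Return $\mathcal P$ if $|\mathcal P|\le9/(2\alpha)$, and the empty set otherwise.
\end{enumerate}
\end{algo}

\begin{theorem}[Structure learning with product probes]\label{thm:structure}
Algorithm~\ref{alg:structure} uses $\mathcal O\big((W/\eps)^4\log(W/\eps\delta)\big)$ experiments and returns at most $18W^2/\eps^2$ pairs. With probability at least $1-\delta$, they include every $(u,v)$ with $|c_{uv}|\ge\eps$.
\end{theorem}

\begin{proof}
The cost is dominated by step 2, which uses $\mathcal O(\alpha^{-2}\log(|\mathcal U|/\delta))$ experiments. Condition on the success of steps 1 and 2.

\emph{Coverage.} If $|c_{uv}|\ge\eps$, then $\mu(u)\mu(v)\ge\alpha$, and so $\mu(u),\mu(v)\ge\alpha$. Both labels lie in $\mathcal U$ and satisfy $\widehat\mu\ge\frac34\mu$. They survive step 2, and $\widehat\mu(u)\widehat\mu(v)\ge9\alpha/16>\alpha/2$.

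\emph{Size.} A surviving label has $\mu(u)\ge\alpha/2$, and hence $\widehat\mu(u)\le\frac32\mu(u)$. Every pair in $\mathcal P$ therefore has $\mu(u)\mu(v)\ge2\alpha/9$. Lemma~\ref{lem:pairs} gives $|\mathcal P|\le9/(2\alpha)=18W^2/\eps^2$, so $\mathcal P$ is returned.
\end{proof}

\section{Coefficient learning}

\begin{theorem}[Learning arbitrary Lindbladians]\label{thm:general}
Let $\|\cL\|_{1\to1}\le\Lambda$ and $0<\eps\le\Lambda$. There is a protocol using only product Pauli experiments with the following guarantees.
\begin{enumerate}
\item (Accuracy.) It solves Problem~\ref{prob} with probability at least $1-\delta$.
\item (Number of experiments.) $N=\mathcal O\big((W/\eps)^4\log(W/\eps\delta)\big)$, where $W=\mathcal O(\Lambda\log^3(2\Lambda/\eps))$.
\item (Evolution times.) Each lies between $\Omega\big(1/(\Lambda\log^2(2\Lambda/\eps))\big)$ and $1/\Lambda$. In particular, $t_{\rm tot}\le N/\Lambda$.
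\item (Classical overhead.) The running time is $\tO(n\Lambda^8/\eps^8)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:structure} with failure probability $\delta/2$. For each sector that meets $\mathcal P$, apply Lemma~\ref{lem:sector}(2) to its pairs in $\mathcal P$, with $\zeta=\eps/2$ and failure probability $\delta/(2|\mathcal P|)$. Set $\widehat c_{uv}=0$ outside $\mathcal P$. Output $\widehat a_{uv}=\widehat c_{uv}$ and $\widehat h_u=-\operatorname{Im}\widehat c_{u0}$ for $u,v\ne0$.

On success, entries in $\mathcal P$ have error at most $5\eps/8$, and entries outside $\mathcal P$ have modulus less than $\eps$. Equation~\eqref{eq:c} gives the accuracy claim. There are at most $18W^2/\eps^2$ sectors, and each takes $\mathcal O(W^2\eps^{-2}\log(W/\eps\delta))$ experiments. The bounds on the times come from Lemma~\ref{lem:rule}. The classical cost is dominated by steps 2 and 3 of Algorithm~\ref{alg:structure}, each of which takes $\tO(\alpha^{-4})$ operations on $2n$-bit labels.
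\end{proof}

\begin{theorem}[Learning sparse dissipators]\label{thm:sparse}
In the setting of Theorem~\ref{thm:general}, suppose that $\mathcal S_D=\{u:a_{uu}>0\}$ has at most $M_D$ elements, and that $a_{uu}\ge\eta$ on $\mathcal S_D$, for known $M_D$ and $0<\eta\le\Lambda$. Then Problem~\ref{prob} can be solved with probability at least $1-\delta$ using
\begin{equation}
N=\tO\Big(\frac{\Lambda^2}{\eta^2}+(1+M_D^2)\frac{\Lambda^2}{\eps^2}\Big)
\end{equation}
product Pauli experiments, each of duration $\tT(1/\Lambda)$, and polynomial classical time.
\end{theorem}

\begin{proof}
Let $\eps_0=\min\{\eps,\eta\}$, $\beta=\eps_0/8$ and $\alpha=\eps_0^2/4W^2$. Allow failure probability $\delta/4$ in each of the following steps.

First, construct $\mathcal U$ by Lemma~\ref{lem:list}, using $\tO(\Lambda^2/\eps_0^2)$ experiments. By Lemma~\ref{lem:pairs} with threshold $\eps_0$, the list contains $\mathcal S_D$ and every $u$ with $|h_u|\ge\eps$.

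Second, apply Lemma~\ref{lem:sector}(2) in sector $0$ with $\zeta=\eta/5$. With $\tO(\Lambda^2/\eta^2)$ experiments, this estimates $a_{uu}$ within $\eta/3$ for all nonzero $u\in\mathcal U$. The labels whose estimate exceeds $\eta/2$ are exactly those of $\mathcal S_D$. We abort if there are more than $M_D$ of them.

Third, let $\Sigma=\{u+v:u,v\in\mathcal S_D\}$, which has at most $M_D^2$ elements. Apply Lemma~\ref{lem:sector}(2) with $\zeta=\eps/2$ in each sector of $\Sigma$. This estimates all $a_{uv}$ with $u,v\in\mathcal S_D$, and all $h_s$ with $0\ne s\in\Sigma$, using $\tO(M_D^2\Lambda^2/\eps^2)$ experiments. All other $a_{uv}$ vanish because $a\succeq0$.

Fourth, the nonzero labels in $\mathcal U\setminus\Sigma$ satisfy the hypothesis of Lemma~\ref{lem:ham}. Estimate their Hamiltonian coefficients with $\zeta=\eps/2$, using $\tO(\Lambda^2/\eps^2)$ experiments. Every remaining $h_u$ has modulus less than $\eps$ and is estimated as zero.
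\end{proof}

Result~\ref{res:sparse} is the case $\eta=\eps$. In the setting of Ref.~\cite{Ivashkov}, we have $M_D\le M$ and may take $\Lambda=2M$ by Eq.~\eqref{eq:norm}.

\section{Optimality of the query complexity}

\begin{definition}[Separable protocol]\label{def:sep}
A \emph{site} consists of one system qubit and a private finite-dimensional ancilla. In each experiment, the protocol prepares a mixture of states that are products across the sites and applies $e^{t\cL}$ to the system once, for any $t\ge0$. It then performs a measurement with finitely many outcomes, each effect of which is a sum of products of positive operators across the sites. All choices may depend on private randomness and earlier outcomes. Only classical information is kept between experiments. In every run, the protocol uses at most $N$ experiments and total time at most $t_{\rm tot}$.
\end{definition}

We call a protocol \emph{successful} on a family of Lindbladians if, on each member, it estimates all $h_u$ within $\eps$ with probability at least $2/3$. We also call it successful if it does so for all $a_{uv}$ instead.

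\begin{theorem}[Lower bounds for separable protocols]\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(a)] Let $m$ be an integer with $1\le m\le(\Lambda/216\eps)^2$, and let $n\ge m+1$. There is a family of $n$-qubit Lindbladians of strength at most $\Lambda$, with all nonzero coefficients in one list of length at most $40m$, on which every successful separable protocol has $N=\Omega(m\Lambda^2/\eps^2)$ and $t_{\rm tot}=\Omega(m\Lambda/\eps^2)$.
\item[(b)] Let $M\ge40$, $\eps\le1/16$ and $n\ge M/40+1$. There is a family whose nonzero coefficients lie in one list of length at most $M$ and have modulus in $[2\eps,1]$, on which every successful separable protocol has $N=\Omega(M^3/\eps^2)$ and $t_{\rm tot}=\Omega(M^2/\eps^2)$.
\item[(c)] For every $\nu\in(0,2)$ there is a constant $C$ with the following property. If $\Lambda/\eps\ge C$ and $n\ge C\ln(\Lambda/\eps)$, there is a family of strength at most $\Lambda$ on which every successful separable protocol has $N\ge C^{-1}(\Lambda/\eps)^{4-\nu}$ and $\Lambda t_{\rm tot}\ge C^{-1}(\Lambda/\eps)^{4-\nu}$.
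\end{enumerate}
\end{theorem}

\subsection{Overview of the proof}

We construct a null generator $\cL_0$ and alternatives $\cL_S$ indexed by the $k$-element subsets $S\subseteq[m]$. Equation~\eqref{eq:needle} is the case $k=1$, which suffices for parts (a) and (b). A successful protocol must distinguish $\cL_0$ from every $\cL_S$. We bound the information that one experiment provides about all alternatives together, and then sum over the adaptive transcript. This last step is a standard many-versus-one argument, as in Ref.~\cite{CCHL}.

\subsection{Construction of $\cL_0$ and $\cL_S$}

We use one flag qubit and $m$ register qubits. Any further qubits are idle, and we may treat them as part of the ancilla of the flag, since this only strengthens the protocol. Identify subsets of $[m]$ with bit strings, write $\bar x$ for the complement of $x$, and let $Z^x=\prod_{i\in x}Z_i$. Define
\begin{equation}
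\sigma=\ket1\bra0=\tfrac12(X-iY),\qquad\Pi=\ket0\bra0=\tfrac12(I+Z),\qquad A_y=\sigma\otimes Z^y,\qquad B_x=\Pi\otimes Z^x.
\end{equation}
Fix $1\le k\le m$ and a set $\mathcal G\subseteq\{0,1\}^m$ such that any $k+1$ or fewer coordinates of a uniformly random element are uniformly distributed. Fix positive numbers $g,\theta,\lambda_0,\dots,\lambda_k$ with
\begin{equation}\label{eq:cond}
\lambda:=\sum_{\ell=0}^k\binom m\ell\lambda_\ell\le2g,\qquad\lambda_\ell\lambda_{k-\ell}\ge\theta^2\quad(0\le\ell\le k).
\end{equation}
Let $\gamma=g+2\lambda$, and set
\begin{align}
\mathcal J(\rho)&=\frac g{|\mathcal G|}\sum_{y\in\mathcal G}A_y\rho A_y^\dagger,\qquad
\mathcal K(\rho)=\sum_{|x|\le k}\lambda_{|x|}\big(A_{\bar x}\rho A_{\bar x}^\dagger+B_x\rho B_x\big),\\
\Delta_S(\rho)&=\theta\sum_{x\subseteq S}(-1)^{|x|}\big(A_{\bar S\cup x}\,\rho B_x+B_x\,\rho A_{\bar S\cup x}^\dagger\big),\\
\cL_0&=\mathcal J+\mathcal K-\tfrac\gamma2\{\Pi,\cdot\,\},\qquad\cL_S=\cL_0+\Delta_S.
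\end{align}

\begin{lemma}[Properties of the instances]\label{lem:valid}
The map $\mathcal K+\Delta_S$ is completely positive. The maps $\cL_0$ and $\cL_S$ are Lindbladians with $2\sum|h_u|+2\sum|a_{uv}|\le18g$. The coefficients $h_{Y\otimes Z^{\bar S}}$ and $a_{X\otimes Z^{\bar S},\,Z\otimes I}$ both equal $\theta/4$ in $\cL_S$ and $0$ in $\cL_0$.
\end{lemma}

\begin{proof}
The set $\bar S\cup x$ is the complement of $S\setminus x$. So $\Delta_S$ couples the disjoint pairs of operators $(A_{\bar S\cup x},B_x)$, $x\subseteq S$. On each pair, the coefficient matrix of $\mathcal K+\Delta_S$ is
\[
\begin{pmatrix}\lambda_{k-|x|}&\pm\theta\\ \pm\theta&\lambda_{|x|}\end{pmatrix},
\]
which is positive semidefinite by Eq.~\eqref{eq:cond}. This proves complete positivity. Since $A_y^\dagger A_y=B_x^2=\Pi\otimes I$ and $B_xA_y=0$, the adjoint of $\mathcal J+\mathcal K$ maps $I$ to $\gamma\,\Pi\otimes I$, and the adjoint of $\Delta_S$ maps $I$ to $0$. Hence $\cL_0$ and $\cL_S$ are in Lindblad form.

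Each two-sided term expands into four Pauli terms, with one quarter of its weight each. The anticommutator contributes to neither $h$ nor $a$. By Eq.~\eqref{eq:c}, $\sum|h_u|+\sum|a_{uv}|\le\gamma+2^{k+1}\theta$. We have $\gamma\le5g$, and $2^{k+1}\theta\le\sum_{x\subseteq S}(\lambda_{|x|}+\lambda_{k-|x|})\le2\lambda\le4g$. This gives the stated bound.

Finally, consider entries $c_{uv}$ where $u$ has flag factor $X$ or $Y$, and $v$ has flag factor $I$ or $Z$ and is the identity on the register. They arise only from the term $\theta A_{\bar S}\rho B_\emptyset$. It gives $c_{Y\otimes Z^{\bar S},0}=-i\theta/4$ and $c_{X\otimes Z^{\bar S},Z\otimes I}=\theta/4$.
\end{proof}

\subsection{Information gained in one experiment}

Revealing the component of the input mixture and refining the measurement can only help the protocol. We may therefore assume that the input is a pure product state and that every effect is a rank-one product operator.

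\begin{lemma}[One-experiment bound]\label{lem:info}
Consider such an experiment of duration $t$. Let $p_0$ and $p_S$ be its outcome distributions under $\cL_0$ and $\cL_S$. Then
\begin{equation}
\sum_{|S|=k}\KL(p_0\|p_S)\le4\cdot8^k\,\theta^2\min\Big\{\frac tg,\frac1{g^2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Solving the dynamics.}
Decompose the state, including all ancillas, as $\rho=\sum_{b,b'}\ket b\bra{b'}\otimes\rho_{bb'}$ with respect to the flag. Under $\cL_S$,
\begin{align}
\dot\rho_{00}&=\sum_{|x|\le k}\lambda_{|x|}(Z^x\rho_{00}Z^x-\rho_{00})-(g+\lambda)\rho_{00},\label{eq:00}\\
\dot\rho_{10}&=-\tfrac\gamma2\rho_{10}+\theta\,\delta_S(\rho_{00}),\qquad
\delta_S(\rho):=\sum_{x\subseteq S}(-1)^{|x|}Z^{\bar S\cup x}\rho Z^x,\label{eq:10}\\
\dot\rho_{11}&=\frac g{|\mathcal G|}\sum_{y\in\mathcal G}Z^y\rho_{00}Z^y+\sum_{|x|\le k}\lambda_{|x|}Z^{\bar x}\rho_{00}Z^{\bar x}.\label{eq:11}
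\end{align}
The equations for $\cL_0$ are obtained by dropping $\delta_S$. The map $\delta_S$ is a tensor product. It acts as $\rho\mapsto\rho-Z\rho Z$ on each site in $S$, and as $\rho\mapsto Z\rho$ on each other register site.

Write the input as $(\ket0\ket{f_0}+\ket1\ket{f_1})\otimes\bigotimes_i\ket{\psi_i}$, where $f_0,f_1$ are vectors of the flag ancilla and the $\psi_i$ are unit vectors. Let $\psi=\bigotimes_i\ket{\psi_i}\bra{\psi_i}$. The first term of Eq.~\eqref{eq:00} generates a random product of $Z$ operators. Hence
\begin{equation}\label{eq:sol}
\rho_{00}(\tau)=e^{-(g+\lambda)\tau}\,\ket{f_0}\bra{f_0}\otimes\E_{w\sim\pi_\tau}\big[Z^w\psi Z^w\big]
\end{equation}
for a distribution $\pi_\tau$ on $\{0,1\}^m$ that does not depend on $S$. Put
\[
\mathcal I=\int_0^te^{-(g+\lambda)\tau}d\tau\le\min\{t,1/g\}.
\]

Fix an outcome $o$. Its effect is $\ket e\bra e\otimes\ket\phi\bra\phi$, where $\ket e=\ket0\ket{e_0}+\ket1\ket{e_1}$ is unnormalized and $\ket\phi=\bigotimes_i\ket{\phi_i}$. Let $F_0=|\langle e_0|f_0\rangle|$ and $F_1=|\langle e_1|f_0\rangle|$. Define $v_i\ge0$ and $z_i\in[-1,1]$ by
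\begin{equation}
|\langle\phi_i|\psi_i\rangle|^2=v_i(1+z_i),\qquad|\bra{\phi_i}Z\ket{\psi_i}|^2=v_i(1-z_i),
\end{equation}
with $z_i=0$ if $v_i=0$. Set $\kappa_i=\sqrt{1-z_i^2}$, $V=\prod_iv_i$ and $U_S=\prod_{i\notin S}\kappa_i$. Replacing $\psi_i$ by $Z\psi_i$ only changes the sign of $z_i$. For every $w$ we therefore have
\begin{align}
\big|\bra\phi\delta_S(Z^w\psi Z^w)\ket\phi\big|&=2^kVU_S\prod_{i\in S}|z_i|,\label{eq:amp}\\
\bra\phi Z^w\psi Z^w\ket\phi&=V\prod_i\big(1+(-1)^{w_i}z_i\big).\label{eq:diag}
\end{align}

\emph{Upper bound on the signal.}
The diagonal blocks agree under $\cL_0$ and $\cL_S$. By Eq.~\eqref{eq:10}, the blocks $\rho_{10}(t)$ differ by $\theta\int_0^te^{-\gamma(t-\tau)/2}\delta_S(\rho_{00}(\tau))\,d\tau$. Equations~\eqref{eq:sol} and \eqref{eq:amp} give
\begin{equation}\label{eq:signal}
|p_S(o)-p_0(o)|\le2\theta\,\mathcal I\,F_0F_1\,2^kVU_S\prod_{i\in S}|z_i|.
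\end{equation}

\emph{Lower bound on the background.}
The map $\cL_S-\mathcal J$ is a completely positive map minus an anticommutator, so it generates a completely positive semigroup. Removing $\mathcal J$ deletes the first term of Eq.~\eqref{eq:11} and changes nothing else. Thus the output state dominates the contribution of that term:
\begin{equation}\label{eq:dom}
p_S(o)\ge gF_1^2\int_0^te^{-(g+\lambda)\tau}\,\E_{w\sim\pi_\tau}\E_{y\in\mathcal G}\bra\phi Z^{w+y}\psi Z^{w+y}\ket\phi\,d\tau .
\end{equation}
Fix $w$, and condition on the coordinates of $y$ in $S$. Each other coordinate of $w+y$ is still a uniform bit. The weighted inequality of arithmetic and geometric means shows that the conditional expectation of $\prod_{i\notin S}(1+(-1)^{w_i+y_i}z_i)$ is at least $\prod_{i\notin S}\sqrt{(1+z_i)(1-z_i)}=U_S$. The coordinates in $S$ are jointly uniform, so the remaining product over $i\in S$ has expectation $1$. Equations~\eqref{eq:diag} and \eqref{eq:dom} now give
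\begin{equation}\label{eq:background}
p_S(o)\ge g\,\mathcal I\,F_1^2\,VU_S .
\end{equation}

\emph{Summing over the alternatives.}
If the right side of Eq.~\eqref{eq:background} vanishes, then $p_S(o)=p_0(o)$ by Eq.~\eqref{eq:signal}. With the convention $0/0=0$, we obtain in all cases
\begin{equation}
\frac{(p_S(o)-p_0(o))^2}{p_S(o)}\le\frac{4^{k+1}\theta^2\mathcal I}{g}\,F_0^2V\prod_{i\in S}z_i^2\prod_{i\notin S}\kappa_i .
\end{equation}
Since $z_i^2=(1+\kappa_i)(1-\kappa_i)\le2(1-\kappa_i)$,
\begin{equation}
\sum_{|S|=k}\prod_{i\in S}z_i^2\prod_{i\notin S}\kappa_i\le2^k\sum_{S\subseteq[m]}\prod_{i\in S}(1-\kappa_i)\prod_{i\notin S}\kappa_i=2^k .
\end{equation}
The quantity $F_0^2V$ is the trace of the effect of $o$ against the fixed positive operator
\[
\ket0\bra0\otimes\ket{f_0}\bra{f_0}\otimes\bigotimes_i\tfrac12\big(\ket{\psi_i}\bra{\psi_i}+Z\ket{\psi_i}\bra{\psi_i}Z\big),
\]
which has trace at most $1$. Hence $\sum_oF_0^2V\le1$. The lemma follows from $\KL(p_0\|p_S)\le\sum_o(p_S(o)-p_0(o))^2/p_S(o)$.
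\end{proof}

\subsection{Reduction to hypothesis testing}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set $\theta=12\eps$. Let $\mathsf P_0$ and $\mathsf P_S$ be the distributions of the full transcript, including the private randomness. We pad the transcript to length $N$ with experiments of duration zero. By Lemma~\ref{lem:valid}, $\cL_0$ and $\cL_S$ differ by $3\eps$ in a Hamiltonian coefficient and in a dissipative coefficient. A successful protocol thus makes the total variation distance between $\mathsf P_0$ and $\mathsf P_S$ at least $1/3$. Pinsker's inequality gives $\KL(\mathsf P_0\|\mathsf P_S)\ge2/9$ for every $S$.

By the chain rule, this divergence is the expectation under $\mathsf P_0$ of the sum of the divergences of the individual experiments, each conditioned on its history. The measure $\mathsf P_0$ is the same for all $S$, so we can sum over $S$ inside the expectation and apply Lemma~\ref{lem:info}:
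\[
\frac29\binom mk\le\sum_{|S|=k}\KL(\mathsf P_0\|\mathsf P_S)\le4\cdot8^k\theta^2\min\Big\{\frac{t_{\rm tot}}g,\frac N{g^2}\Big\}.
\]
Therefore
\begin{equation}\label{eq:master}
\min\{N,\;g\,t_{\rm tot}\}\ge\frac1{18\cdot8^k}\binom mk\frac{g^2}{\theta^2}.
\end{equation}
It remains to choose parameters that satisfy Eq.~\eqref{eq:cond}.

\emph{Part (a).} Take $k=1$ and $g=\Lambda/18$. The strength is at most $\Lambda$ by Lemma~\ref{lem:valid} and Eq.~\eqref{eq:norm}, and the hypothesis on $m$ reads $m\le g^2/\theta^2$. Set $\lambda_1=g/m$ and $\lambda_0=\theta^2m/g\le g$. Then Eq.~\eqref{eq:cond} holds.

For $\mathcal G$, choose distinct nonzero vectors $b_1,\dots,b_m\in\mathbb F_2^d$ with $d=\lceil\log_2(m+1)\rceil$, and take the strings $(\xi\cdot b_i)_{i\in[m]}$ for $\xi\in\mathbb F_2^d$. The $b_i$ span $\mathbb F_2^d$ because $m\ge2^{d-1}$. So these strings are distinct, their coordinates are pairwise uniform, and $m<|\mathcal G|\le2m$.

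The maps $\mathcal J$, $\mathcal K$ and all the $\Delta_S$ together contain at most $2m+2(m+1)+4m$ two-sided terms. Each gives at most four coefficients, for a total of at most $40m$. Equation~\eqref{eq:master} proves the claim.

\emph{Part (b).} Take $k=1$, $g=m=\lfloor M/40\rfloor$, $\lambda_0=\lambda_1=1$, and the same $\mathcal G$. Equation~\eqref{eq:cond} holds because $\theta\le3/4$. Each operator $A_y$ that occurs has total rate in $[1/2,2]$, each $B_x$ has rate $1$, and the cross terms have modulus $\theta$. The three kinds of terms occupy different Pauli entries. All nonzero coefficients thus have modulus in $[1/8,1/2]$ or equal to $3\eps$, and so lie in $[2\eps,1]$. Equation~\eqref{eq:master} gives $N\ge m^3/(144\theta^2)$ and $t_{\rm tot}\ge m^2/(144\theta^2)$.

\emph{Part (c).} Let $g=\Lambda/18$ and $Q=g^2/\theta^2=(\Lambda/216\eps)^2$. Fix an integer $D>8$ with $\ln(D/8)/\ln(8eD)\ge1-\nu/2$. Set
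\[
k=\Big\lfloor\frac{\ln Q}{\ln(8eD)}\Big\rfloor,\qquad m=Dk,\qquad\mathcal G=\{0,1\}^m,\qquad\lambda_\ell=\frac g{(k+1)\binom m\ell}.
\]
For sufficiently large $C$ we have $k\ge1$ and $m+1\le n$. Moreover $\lambda=g$, and
\[
\frac{g^2}{\lambda_\ell\lambda_{k-\ell}}\le(k+1)^2\binom{2m}k\le4^k(2eD)^k\le Q,
\]
so Eq.~\eqref{eq:cond} holds. Since $\binom mk\ge D^k$, the right side of Eq.~\eqref{eq:master} is at least
\[
\frac Q{18}\Big(\frac D8\Big)^k\ge\frac4{9D}\,Q^{2-\nu/2}.
\]
This is a constant multiple of $(\Lambda/\eps)^{4-\nu}$.
\end{proof}

Result~\ref{res:lower}, for $M\ge40$ and $\eps\le\Lambda/216$, follows by taking $m=\lfloor\min\{M/40,(\Lambda/216\eps)^2\}\rfloor$ in part (a). The bound in Lemma~\ref{lem:valid} also controls the strength parameter $\Gamma$ of Ref.~\cite{ZG}. The instances of part (b) have $\Gamma=\mathcal O(m)$ and require total time $\Omega(m\Gamma/\eps^2)$, which rules out the sparsity-independent cost $\tO(\Gamma/\eps^2)$ asked about there.

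\begin{remark}[Known candidate coefficients]\label{rem:list}
Given a list of $K$ coefficients, Lemma~\ref{lem:sector} estimates them with $\tO(K\Lambda^2/\eps^2)$ experiments, since they lie in at most $K$ sectors. Together with Theorems~\ref{thm:general} and \ref{thm:lower}(a), this shows that the worst-case cost of coefficient learning with product probes is $\tT(\min\{K,\Lambda^2/\eps^2\}\,\Lambda^2/\eps^2)$ for $K\ge40$, $\eps\le\Lambda/216$ and sufficiently large $n$.
\end{remark}

\begin{remark}[Number of qubits]
There are only $4^n$ sectors, so $\tO(4^n\Lambda^2/\eps^2)$ product Pauli experiments always suffice. The logarithmic number of qubits in Theorem~\ref{thm:lower}(c) is therefore necessary.
\end{remark}

\begin{thebibliography}{99}
\bibitem{GKS} V.~Gorini, A.~Kossakowski, and E.~C.~G.~Sudarshan, Completely positive dynamical semigroups of $N$-level systems, J. Math. Phys. \textbf{17}, 821 (1976).
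\bibitem{Lindblad} G.~Lindblad, On the generators of quantum dynamical semigroups, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{ZGham} T.~Zhou and W.~Gong, Optimal ansatz-free Hamiltonian learning in situ, arXiv:2606.19486 (2026).
\bibitem{Franca} D.~Stilck Fran\c{c}a, L.~A.~Markovich, V.~V.~Dobrovitski, A.~H.~Werner, and J.~Borregaard, Efficient and robust estimation of many-qubit Hamiltonians, Nat. Commun. \textbf{15}, 311 (2024).
\bibitem{Arad} I.~Arad, Z.~Chen, N.~Guo, P.~Rebentrost, and Z.~Yu, Near-optimal learning of local Lindbladians, arXiv:2606.20535 (2026).
\bibitem{Mobus} T.~M\"obus, T.~Bergamaschi, D.~Stilck Fran\c{c}a, and C.~Rouz\'e, Robust structure learning of $k$-local Lindbladians, arXiv:2606.23652 (2026).
\bibitem{LTW} L.~Lewis, E.~Tang, and J.~Wright, Learning the structure of open quantum systems, arXiv:2606.30358 (2026).
\bibitem{Ivashkov} P.~Ivashkov, N.~Romanov, W.~Gong, A.~Gu, H.-Y.~Hu, and S.~F.~Yelin, Ansatz-free learning of Lindbladian dynamics in situ, arXiv:2603.05492 (2026). We quote the bounds of the revised version.
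\bibitem{ZG} T.~Zhou and W.~Gong, Characterizing arbitrary Lindbladian dynamics with a few Pauli measurements, arXiv:2607.23044 (2026).
\bibitem{CY} Z.~Chen and Z.~Yu, Learning arbitrary Lindbladians from time evolution, arXiv:2607.28610 (2026).
\bibitem{Sinha} S.~D.~Sinha, Efficient and SPAM-robust ansatz-free Lindbladian learning, arXiv:2606.20706 (2026).
\bibitem{Romanov} N.~Romanov, P.~Ivashkov, W.~Gong, I.~Kannan, A.~Gu, H.-Y.~Hu, and S.~F.~Yelin, Learning arbitrary Lindbladians with quantum error correction, arXiv:2606.18188 (2026).
\bibitem{BPP} A.~Bendersky, F.~Pastawski, and J.~P.~Paz, Selective and efficient quantum process tomography, arXiv:0906.3002 (2009).
\bibitem{Montana} J.~A.~Monta\~n\`a-L\'opez, A.~Elben, J.~Choi, and R.~Trivedi, Efficiently learning non-Markovian noise in many-body quantum simulators, arXiv:2511.16772 (2025).
\bibitem{Englert} B.-G.~Englert, Fringe visibility and which-way information: An inequality, Phys. Rev. Lett. \textbf{77}, 2154 (1996).
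\bibitem{Gu} A.~Gu, L.~Cincio, and P.~J.~Coles, Practical Hamiltonian learning with unitary dynamics and Gibbs states, Nat. Commun. \textbf{15}, 312 (2024).
\bibitem{CCHL} S.~Chen, J.~Cotler, H.-Y.~Huang, and J.~Li, Exponential separations between learning with and without quantum memory, FOCS 2021, arXiv:2111.05881.
\end{thebibliography}

\end{document}
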